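# The holomorphic twist of ten-dimensional $\mathcal N=1$ supergravity is the Courant contact model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Main Conjecture of Kupka, Saberi, Strickland-Constable and Valach. On every twisted background, the Costello–Li twist of ten-dimensional $\mathcal N=1$ supergravity coupled to Yang–Mills multiplets is equivalent, as an interacting classical BV theory, to the Courant contact model. The background may have three-form flux, gauge flux and a nonconstant dilaton. On Calabi–Yau backgrounds without gauge fields, this identifies the twist with minimal type I BCOV theory.

## 1. Introduction

### Previous results

Costello and Li [5] define twisted supergravity by expanding the BV action around a critical point with nonzero supersymmetry ghost. They conjectured that, on a Calabi–Yau fivefold, the twist of type I supergravity is described by type I BCOV theory [6]. The best previous results known to me are these.

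- Saberi and Williams [7] computed free limits of twisted supergravity on flat space. Raghavendran, Saberi and Williams [8] related a proposed twist of eleven-dimensional supergravity to minimal type I BCOV theory.
- Kupka, Strickland-Constable and Valach constructed the full BV action of ten-dimensional $\mathcal N=1$ supergravity [3] and proved its master equation [4].
- Kupka, Saberi, Strickland-Constable and Valach [1] attached a BV theory, the *Courant contact model*, to each twisted background. They proved that in the Calabi–Yau case it is equivalent to minimal type I BCOV theory, in the form used in [8]. Their Main Conjecture [1, §7.1] says that the model is always equivalent to the twist of supergravity. They announce the linearized case and leave the interacting case open.
- Jonker and the same four authors [2] wrote out the model on flux backgrounds and reduced it to the constrained model of [9]. They describe the comparison with supergravity as open, even on Calabi–Yau backgrounds.

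For super Yang–Mills theory without gravity, the twist is known to be holomorphic Chern–Simons theory [10, 11].

### The new result

A twisted background $x$ determines a complex structure on the ten-manifold $M$, a holomorphic Courant algebroid $F$ and a holomorphic volume form $\Omega$. Write $\mathrm{Tw}(x)$ for supergravity expanded at $x$. Write $\mathrm{CCM}(F,\lambda_0)$ for the Courant contact model expanded at a volume form $\lambda_0$. Section 2 gives the definitions.

**Theorem 1.** *For every twisted supergravity background $x$ there is an isomorphism of local BV theories*
$$
\mathrm{Tw}(x)\;\cong\;\mathrm{CCM}(F,c\,\Omega)\times\big(\Gamma(\mathcal K),\omega_{\mathcal K},s\big).
$$
*Here $c\neq0$ is a numerical normalization constant and $\mathcal K$ is an odd symplectic vector bundle of finite rank. The action $s$ is quadratic, contains no derivatives, and defines an acyclic differential on each fibre of $\mathcal K$.*

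*In particular, there is a quasi-isomorphism of local $L_\infty$ algebras $\mathrm{CCM}(F,c\Omega)\to\mathrm{Tw}(x)$ preserving the symplectic forms. Thus the Main Conjecture of [1] holds.*

No compactness or Kähler assumption is needed. The theorem concerns classical two-derivative supergravity, to all orders in the fields.

**Corollary 2.**

1. *On a Ricci-flat Kähler fivefold with a parallel pure spinor, the twist of pure $\mathcal N=1$ supergravity is equivalent to minimal type I BCOV theory in the form of [1, §7.2], for a suitably normalized volume form.*
2. *On any twisted background, the twist depends up to equivalence only on the holomorphic data $(M,F,\Omega)$.*

### Method

The proof has three steps.

1. The complex conjugate of the twisting spinor makes constant rescaling of the dilaton a gauge transformation. This forces a grading on the twist. After auxiliary fields are removed, only the one-derivative part of the action survives (§4).
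2. The surviving theory is unchanged when the generalized metric is moved to a special complex value (§5).
3. At that value, descent determines the theory from its action on three fields (§6).

The general tools are standard: splitting off a contractible summand [12, 13], Poincaré–Dulac normal forms, and descent and transgression [14, 15]. The first step is a gravitational analogue of the coupling independence of twisted gauge theories [14].

## 2. The two theories

### 2.1 Conventions

All fields are complexified. A *local function* is a formal power series in the fluctuations whose homogeneous terms are polydifferential operators with smooth coefficients. *Local functionals* are local densities modulo total derivatives and field-independent terms. *Pointwise* means that no derivatives of fields occur.

An *isomorphism of local BV theories* is a local map with local inverse that preserves the base point, the symplectic form and the action. We write $\operatorname{ad}B=\{B,\cdot\}$, also for the Hamiltonian vector field acting on local functions. Signs follow [1, 4].

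### 2.2 Supergravity

Let $E$ be a transitive Courant algebroid of rank $10+r$ over a connected ten-manifold $M$. Denote its anchor by $\mathsf a$, and define $\mathcal D$ by $\langle\mathcal Df,u\rangle=\mathsf a(u)f$. Let $H$ be the bundle of half-densities.

A generalized metric $\mathcal G$ is an orthogonal splitting $E=C_+\oplus C_-$, with $C_+$ spin and of rank ten. Indices $a,\alpha,A$ refer to $C_+,C_-,E$. Let $\mathbb S,\mathbb S'$ be the two chiral spinor bundles of $C_+$. A bar on a spinor denotes the invariant bilinear pairing.

The table lists the fields, their ghost numbers, and an additional grading that we call *weight*.

| field | values | gh | wt |
|---|---|---|---|
| $f$ | $\mathbb C$ | 2 | 2 |
| $\xi$ | $E$ | 1 | 1 |
| $e$ | $\mathbb S\otimes H$ | 1 | 0 |
| $\mathcal G$ | generalized metrics | 0 | 0 |
| $\sigma$ | $H\setminus 0$ | 0 | 0 |
| $\rho$ | $\mathbb S'\otimes H$ | 0 | $-1$ |
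| $\psi$ | $\mathbb S\otimes C_-\otimes H$ | 0 | $-1$ |

For antifields, $\mathrm{gh}(\phi^*)=-1-\mathrm{gh}(\phi)$ and $\mathrm{wt}(\phi^*)=-3-\mathrm{wt}(\phi)$. Parity is weight modulo two.

The BV form $\omega$ is the canonical pointwise cotangent form. It has weight $-3$, so the bracket has weight $3$. Orthogonal projection gives $C_\pm$ and the spinor bundles a connection over the space of generalized metrics. This connection is used to define $\mathcal G^*$.

Put $v^a=\bar e\gamma^ae$. The action of [3, 4] is $S=S_0+S_1+S_2$, where $S_2=\int\mathcal R\sigma^2$,
$$
\begin{aligned}
S_1=\int\;&\bar\psi_\alpha\gamma^aD_a\psi^\alpha+\bar\rho\gamma^aD_a\rho+2\bar\rho D_\alpha\psi^\alpha
+\sigma^*\mathcal L_\xi\sigma+\mathcal G^*_{a\beta}(\mathcal L_\xi\mathcal G)^{a\beta}\\
&+\bar\rho^*(\mathcal L_\xi\rho+\gamma^aD_ae)+\bar\psi^*_\beta\big((\mathcal L_\xi\psi)^\beta+D^\beta e\big)+\bar e^*\mathcal L_\xi e\\
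&+\langle\xi^*,\mathcal Df+\tfrac12\mathcal L_\xi\xi\rangle
+f^*\big(\tfrac12\mathcal L_\xi f-\tfrac1{12}\langle\xi,\mathcal L_\xi\xi\rangle\big),
\end{aligned}
$$
and
$$
\begin{aligned}
S_0=\int\sigma^{-2}\Big[&-\tfrac18\sigma\sigma^*(\bar\rho e)+\tfrac12\mathcal G^*_{a\beta}(\bar e\gamma^a\psi^\beta)-\tfrac18\xi^*_av^a-\tfrac1{32}(\bar e\psi^*_\beta)(\bar e\psi^{*\beta})\\
&+\tfrac18(\bar\psi^\beta\rho)(\bar\psi^*_\beta e)-\tfrac18(\bar\psi^\beta\gamma_ae)(\bar\psi^*_\beta\gamma^a\rho)+\tfrac1{16}v_a(\bar e^*\gamma^a\rho)\\
&+\tfrac1{192}(\bar\psi_\beta\gamma_{abc}\psi^\beta)(\bar\rho^*\gamma^{abc}e)+\tfrac1{16}f^*v_a\xi^a
-\tfrac1{64}v_a(\bar\psi^*_\beta\gamma^a\psi^{*\beta}+\bar\rho^*\gamma^a\rho^*)\\
&-\tfrac1{768}(\bar\psi_\alpha\gamma_{abc}\psi^\alpha)(\bar\rho\gamma^{abc}\rho)
-\tfrac1{384}(\bar\psi_\alpha\gamma_{abc}\psi^\alpha)(\bar\psi_\beta\gamma^{abc}\psi^\beta)\Big].
\end{aligned}
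$$

Here $D$ is any generalized Levi-Civita connection for $(\mathcal G,\sigma)$, and $\mathcal R$ is its scalar curvature. We use the following formulas ([4, §2], [1, §6.1]):
$$
\begin{gathered}
D_{u_\pm}u'_\mp=[u_\pm,u'_\mp]_\mp,\qquad D_Au^A=\sigma^{-2}\mathcal L_u\sigma^2,\\
\mathcal L_ue=D_ue+\tfrac12(D_au_b)\gamma^{ab}e+\tfrac12(D_Au^A)e .
\end{gathered}\tag{1}
$$

Our main input is the theorem of [4] that $\{S,S\}=0$. It is stated there for real Lorentzian fields. It is a local identity, holomorphic in the jets of the fields and of an orthonormal frame adapted to $\mathcal G$. Since $SO(E_{\mathbb C})$ is connected, it holds for complex fields by analytic continuation.

The term $S_k$ has weight $2k-4$. Separating weights gives
$$
\{S_0,S_0\}=0,\qquad\{S_0,S_1\}=0,\qquad\{S_1,S_1\}+2\{S_0,S_2\}=0.\tag{2}
$$

### 2.3 Twisted backgrounds

Following [1, §6.1], a *twisted background* is a configuration $x=x_1=(\mathcal G_1,\sigma_1,e=\varepsilon)$ with all other fields zero. The pair $(\mathcal G_1,\sigma_1)$ is real, $C_+$ is positive definite, and $\mathsf a:C_+\to TM$ is an isomorphism. The spinor $\varepsilon$ is nowhere zero and satisfies
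$$
\bar\varepsilon\gamma^a\varepsilon=0,\qquad\gamma^aD_a\varepsilon=0,\qquad D_\alpha\varepsilon=0.\tag{3}
$$

We recall these facts from [1, §§6.1–6.2].

- The anchor maps $C_-$ onto $TM$.
- The annihilator $L\subset C_+\otimes\mathbb C$ of the pure spinor $\varepsilon$ is isotropic, involutive and of rank five. Moreover $\mathcal L_u\varepsilon=0$ for $u\in\Gamma(L)$.
- The subbundle $\mathsf a(L)=T^{0,1}M$ defines a complex structure.
- The quotient $F=L^\perp/L$ is a transitive holomorphic Courant algebroid. Its holomorphic sections are represented by those $u$ with $[\Gamma(L),u]\subset\Gamma(L)$.

The five-vector $\bar\varepsilon\gamma_{(5)}\varepsilon$ is a nowhere zero section of $\Lambda^5L\otimes H^2$. In holomorphic coordinates, let $l_i\in\Gamma(L)$ lift $\partial_{\bar z^i}$. Write
$$
\bar\varepsilon\gamma_{(5)}\varepsilon=g\;l_1\wedge\dots\wedge l_5\otimes|d^5z\wedge d^5\bar z|,
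\qquad \Omega=g\,d^5z .
$$
The form $\Omega$ is independent of the coordinates.

**Lemma 3.** *The form $\Omega$ is holomorphic. There is also a section $\chi$ of $\mathbb S'\otimes H$ with*
$$
\gamma^aD_a\chi=0,\qquad D_\alpha\chi=0,\qquad\bar\chi\varepsilon=\sigma_1^2 .
$$

*Proof.* The bracket $[l_i,l_j]$ lies in $L$ and has zero anchor, so it vanishes. Hence $\mathcal L_{l_i}\varepsilon=0$ gives $\partial_{\bar z^i}g=0$.

Let $\chi$ be the charge conjugate of $\varepsilon$. In signature $(10,0)$ it has the opposite chirality, and $\bar\chi\varepsilon$ is a nonzero constant times the squared Hermitian norm of $\varepsilon$. We may take $D$ real, so $\chi$ satisfies the two differential equations.

The nowhere zero function $\sigma_1^{-2}\bar\chi\varepsilon$ is then killed by $\mathsf a(C_-)=TM$. It is therefore constant, and we rescale $\chi$. ∎

### 2.4 The Courant contact model

Its fields are
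$$
(f,\xi,\lambda)\in\Omega^{0,\bullet}[2]\oplus\Omega^{0,\bullet}(F)[1]\oplus\Omega^{5,\bullet},
$$
expanded at $(0,0,\lambda_0)$. Its symplectic form and action are
$$
\begin{aligned}
\omega_{\rm ccm}&=\delta\!\int\lambda\big(\delta f+\tfrac12\langle\xi,\delta\xi\rangle\big),\\
S_{\rm ccm}&=\int\lambda\big(\bar\partial f+\tfrac12\langle\xi,\bar\partial\xi\rangle+\mathcal L_\xi f+\tfrac16\langle\xi,\mathcal L_\xi\xi\rangle\big).
\end{aligned}
$$
By [1, §5.2], the homological vector field is $\bar\partial+X$, where
$$
Xf=\tfrac12\mathcal L_\xi f-\tfrac1{12}\langle\xi,\mathcal L_\xi\xi\rangle,\qquad
X\xi=\mathcal Df+\tfrac12\mathcal L_\xi\xi,\qquad X\lambda=\mathcal L_\xi\lambda.\tag{4}
$$
These are the holomorphic differential operators of $F$, extended linearly over the $d\bar z^i$. In particular $X$ anticommutes with $\bar\partial$.

## 3. The pointwise structure

### 3.1 Coordinates at a pure point

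A *pure point* in a fibre of the BV bundle is a point $y=(\mathcal G_y,\sigma_y,e_y)$ with $e_y$ nonzero and pure, and with all other fields zero. We allow $\mathcal G_y$ to be complex.

Let $L$ be the annihilator of $e_y$, and choose an isotropic complement $L'$ in $C_+$. An *adapted frame* consists of dual bases $l_i,l'^i$ of $L,L'$ and an orthonormal basis $w_\alpha$ of $C_-$, subject to
$$
\bar e_y\gamma_{(5)}e_y=l_1\wedge\dots\wedge l_5\otimes\sigma_y^2.
$$
Such frames form a torsor for $G=SL_5(\mathbb C)\times O_r(\mathbb C)$.

Trivialize $H$ by $\sigma_y$, and identify spinors with $\Lambda^\bullet L'\cdot e_y$. An adapted frame then identifies the formal neighbourhood of $y$, together with $\omega$ and $S_0$, with one fixed $G$-equivariant model.

Write nearby generalized metrics as $\exp(h)C_\pm$, with $h\in C_+\otimes C_-\subset\mathfrak{so}(E)$. Transport spinors and $C_-$ by $\exp(h)$; to first order this is parallel transport. Decompose the fields as
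$$
\begin{gathered}
\xi=\xi_{-1}+\xi_0+\xi_1\in L\oplus C_-\oplus L',\qquad h=h_{-1}+h_1\in(L\oplus L')\otimes C_-,\\
e=(1+e_0+e_2+e_4)e_y,\qquad\psi=\psi_0+\psi_2+\psi_4,\qquad\rho=\rho_1+\rho_3+\rho_5,\\
\sigma=(1+\tau)\sigma_y .
\end{gathered}
$$
Subscripts on spinors are degrees in $\Lambda^\bullet L'$. Write $\phi_k^*$ for the cotangent coordinate conjugate to $\phi_k$. We call these Darboux coordinates the *original coordinates*.

Define a degree $p$ by
$$
p(\phi_k)=k,\qquad p(f)=p(\tau)=0,\qquad p(\phi^*)=5-p(\phi).
$$
To interpret it, let $J$ be the charge under the centre of $\mathfrak{gl}(L')\subset\mathfrak{so}(C_+)$. Components along $L',L$ have charge $1,-1$, and spinor components along $\Lambda^kL'$ have charge $k-\frac52$. Then
$$
p=J+\tfrac52(\mathrm{gh}-\mathrm{wt}).\tag{5}
$$
Both $\omega$ and $S_0$ have $J=0$. Hence $\omega$ has $p=5$ and $S_0$ has $p=10$.

### 3.2 The contractible part

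The spinor pairing matches $\Lambda^kL'$ with $\Lambda^{5-k}L'$. Thus $\zeta\mapsto\bar e_y\gamma^a\zeta$ kills $\Lambda^0L'\oplus\Lambda^2L'$ and maps $\Lambda^4L'$ isomorphically onto $L$.

The function $S_0$ has no linear part, and only its first line contributes to its quadratic part. That part is
$$
s=c_1\,\tau^*\rho_5+c_2\,h_{-1}^*\psi_4+c_3\,\xi_{-1}^*e_4+c_4\langle\psi_0^*,\psi_0^*\rangle,\qquad c_i\ne0.\tag{6}
$$

Let $\mathcal K$ be spanned by the directions $\tau,\rho_5,h_{-1},\psi_4,\xi_{-1},e_4,\psi_0$ and their conjugates. Its symplectic complement $\mathcal A$ has the following coordinates:
$$
\begin{array}{c|cccccc}
p&0&1&2&3&4&5\\\hline
\mathrm{wt}+p=2&f&\xi_1&e_2&\rho_3&\rho_1^*&e_0^*\\
\mathrm{wt}+p=1&\xi_0&h_1&\psi_2&\psi_2^*&h_1^*&\xi_0^*\\
\mathrm{wt}+p=0&e_0&\rho_1&\rho_3^*&e_2^*&\xi_1^*&f^*
\end{array}\tag{7}
$$

Let $q$ be the linear differential on the tangent space defined by $s$. By (6), it is zero on $\mathcal A$ and acyclic on $\mathcal K$. Its image $\mathcal I$ is the Lagrangian subspace of $\mathcal K$ spanned by the directions
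$$
\tau,\quad h_{-1},\quad\xi_{-1},\quad\psi_0,\quad\rho_5^*,\quad\psi_4^*,\quad e_4^*.
$$

Put $d_s=\operatorname{ad}s$. The next lemma applies both to functions on the model and to local functionals near a section of pure points.

**Lemma 4.**

*(a) If $d_sB=0$, then $B=B|_{\mathcal A}+d_sB'$. The assignment $B\mapsto B'$ can be chosen linear and equivariant, preserving polynomial degree, raising weight by one and lowering $p$ by five.*

*(b) Let $T=s+T_1+T_2+\cdots$ solve the master equation. Assume either that each $T_m$ has polynomial degree $m+2$, or that each $T_m$ is at least quadratic and has weight $2m-4$. If $T_1,\dots,T_{m-1}$ depend only on $\mathcal A$, then a transformation $e^{\operatorname{ad}B}$ replaces $T_m$ by $T_m|_{\mathcal A}$ without changing the earlier terms.*

*Proof.* Choose a homogeneous $G$-equivariant contraction of $(\mathcal K,q)$. It induces a derivation $\kappa$ that commutes with total derivatives and satisfies $d_s\kappa+\kappa d_s=N$, where $N$ counts $\mathcal K$-variables. Taking $B'=\kappa N^{-1}(B-B|_{\mathcal A})$ proves (a).

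For (b), the master equation gives
$$
d_sT_m=-\tfrac12\sum_{0<i<m}\{T_i,T_{m-i}\}.
$$
The left side vanishes on $\mathcal A$, and the right side depends only on $\mathcal A$. So both are zero. By (a), $T_m-T_m|_{\mathcal A}=-\{B,s\}$ for some $B$, and this $B$ works. ∎

Apply (b) repeatedly to $S_0$ on the model, by polynomial degree. We obtain new Darboux coordinates, called *split coordinates*, in which
$$
S_0=s+U.\tag{8}
$$
Here $U$ depends only on $\mathcal A$ and is at least cubic. The coordinate change is tangent to the identity, is $G$-equivariant, and preserves $\mathrm{wt}$ and $p$.

From now on $\mathcal A,\mathcal K$ refer to split coordinates, and $\pi$ is the projection to $\mathcal A$. By equivariance, a section $y$ of pure points with a smooth choice of $L'$ gives bundles $\mathcal A_y,\mathcal K_y$ and global split coordinates. Set
$$
\mathrm{Red}(y)=\big(\Gamma(\mathcal A_y),\ \omega|_{\mathcal A},\ S_1|_{\mathcal A}\big).
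$$
For $x_1$ we take $L'=\bar L$.

We also record that $x_1$ is a critical point of $S$. By (3), $S_0$ and $S_1$ have no linear terms there. The linear part of the last identity in (2) then says that the first variation of $S_2$ vanishes on $\mathcal I$. So it vanishes in the dilaton direction and on $L\otimes C_-$. Being real, it also vanishes on $\bar L\otimes C_-$, and hence is zero.

## 4. Only the one-derivative action survives

We work at $x_1$, and regard $\mathrm{wt}$ as an operator on functionals.

**Lemma 5.** *There is a local functional $P=P_{-3}+P_{-1}$, with subscripts denoting weights, such that*
$$
(\mathrm{wt}+2+\operatorname{ad}P)\,S=0.\tag{9}
$$
*It is at least quadratic, and $P_{-3}|_{\mathcal A}$ is at least cubic.*

*Proof.* Use the original coordinates. Let $\Pi=\pm\int\sigma\sigma^*$ generate the constant rescaling $(\sigma,\sigma^*)\mapsto(t\sigma,t^{-1}\sigma^*)$. This rescaling does not change the Levi-Civita connections or $\mathcal R$. The formulas for $S_k$ therefore give
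$$
\{\Pi,S_k\}=(2k-2)S_k=(\mathrm{wt}+2)S_k .
$$

Let $\ell=\pm\int\bar\rho^*\chi$ generate translation of $\rho$ by the spinor $\chi$ of Lemma 3. Put $Y=\{\ell,S\}$. The master equation gives $\{Y,S\}=0$. Since $S_2$ does not contain $\rho$, the weights occurring in $Y$ are $-3$ and $-1$.

The quadratic terms of $S$ that contain $\rho$ are
$$
\int-\tfrac18\sigma_1^{-1}\sigma^*(\bar\rho\varepsilon)+\bar\rho\gamma^aD_a\rho+2\bar\rho D_\alpha\psi^\alpha .
$$
After integration by parts, the contributions of the last two terms to $Y$ vanish by Lemma 3. So the linear part of $Y$ is $\pm\frac18\int\sigma_1\sigma^*$. For the appropriate sign,
$$
P=-\Pi\pm8Y
$$
has no linear part. It satisfies (9).

The quadratic part of $P_{-3}$ comes from $\Pi$ and from the cubic terms of $S_0$ containing $\rho$. The latter arise from the first term and the second line of $S_0$. Every resulting term has one of the factors
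$$
\sigma^*,\qquad\bar\psi^*_\beta\varepsilon,\qquad\bar\psi^\beta\gamma_a\varepsilon,\qquad\bar\varepsilon\gamma_a(e-\varepsilon).
$$
These are multiples of the $\mathcal K$-coordinates $\tau^*,\psi_0^*,\psi_4,e_4$. So the quadratic part vanishes on $\mathcal A$. Passing to split coordinates does not change this quadratic part, because $P$ has no linear part. ∎

**Proposition 6.** *In (8) we have $U=0$. Moreover*
$$
\mathrm{Tw}(x_1)\cong\mathrm{Red}(x_1)\times(\Gamma(\mathcal K),\omega_{\mathcal K},s).
$$

*Proof.* Let $\mathfrak n$ be the Lie algebra of local functionals that are at least quadratic and have components of weights $2j-3$, $j\ge1$. The operator $\operatorname{ad}$ of such a component raises weight by $2j$ and does not lower polynomial degree.

A term of polynomial degree $n$ has weight at most $2n$. So exponentials of elements of $\mathfrak n$ are finite sums in each polynomial degree. The same holds for infinite products of exponentials with $j\to\infty$. They define local canonical transformations with local inverses.

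Apply Lemma 4(b) to $S$, organized by weight, after noting first that $U=0$. Indeed, the weight $-4$ part of (9), restricted to $\mathcal A$, reads
$$
-2U+\{P_{-3}|_{\mathcal A},U\}=0 .
$$
Put $R=P_{-3}|_{\mathcal A}$. Since $\operatorname{ad}R$ strictly raises polynomial degree,
$$
b+\operatorname{ad}R\quad\text{is invertible for every }b\neq0.\tag{10}
$$
Thus $U=0$, and $S=s+S_1+S_2$.

Lemma 4(b) now gives transformations generated by $\mathfrak n$ that bring $S$ to the form
$$
s+T,\qquad T=S_1|_{\mathcal A}+(\text{terms of weight}\ge0),
$$
with $T$ depending only on $\mathcal A$.

We have $[\mathrm{wt},\operatorname{ad}B]=\operatorname{ad}((\mathrm{wt}+3)B)$. Hence these transformations preserve the form of (9), changing $P$ only by an element of $\mathfrak n$. Restrict the transformed identity to $\mathcal A$. Brackets with $s$ vanish there, so
$$
(\mathrm{wt}+2+\operatorname{ad}P')\,T=0,\qquad P'=R+\sum_{j\ge1}P'_{2j-3},\tag{11}
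$$
where $P'$ depends only on $\mathcal A$ and is at least quadratic.

Let $B\in\mathfrak n$ depend only on $\mathcal A$ and have weight $2j-3$. Conjugating (11) by $e^{\operatorname{ad}B}$ changes $P'$ by
$$
-(2j+\operatorname{ad}R)B+(\text{terms of higher weight}).
$$
By (10), we can remove $P'_{-1},P'_1,\dots$ in turn. These transformations fix $s$ and the weight $-2$ part of $T$.

We are left with $P'=R$. Each weight component $T^{(w)}$ then satisfies $(w+2+\operatorname{ad}R)T^{(w)}=0$. By (10), it vanishes unless $w=-2$. Hence $T=S_1|_{\mathcal A}$. ∎

The function $U$ belongs to the fixed model. So $S_0=s$ in split coordinates at *every* pure point. The critical locus of $S_0$ near such a point is
$$
\mathcal Z=\mathcal A\oplus\mathcal I .
$$

By (2) and Lemma 4(a), $S_1=S_1|_{\mathcal A}+d_sB$ near any section of pure points. Expressions in the image of $d_s$ vanish on $\mathcal Z$, and $\mathcal I$ is isotropic. Therefore, on $\mathcal Z$,
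$$
\omega=\pi^*(\omega|_{\mathcal A}),\qquad S_1=\pi^*(S_1|_{\mathcal A}),\qquad
\{S_1,\pi^*\varphi\}=\pi^*\{S_1|_{\mathcal A},\varphi\}\tag{12}
$$
for every local function $\varphi$ on $\mathcal A$. The last identity uses $\{d_sB,\pi^*\varphi\}=d_s\{B,\pi^*\varphi\}$.

## 5. Moving the generalized metric

A complex generalized metric with $L\subset C_+$ is the same as a complement $C_-$ of $L$ in $L^\perp$. These complements form an affine space. Since $\mathsf a:L\to T^{0,1}M$ is an isomorphism, there is a distinguished one:
$$
C_-^0=\{u\in L^\perp:\mathsf a(u)\in T^{1,0}M\},\qquad
C_+^0=L\oplus L',\qquad L'=\mathsf a^*(T^{*0,1}M).
$$

Let $C_-^t$, $0\le t\le1$, be the straight line from $C_-^0$ to the background $C_-$. Transport the spinor bundles and $\varepsilon$ along this path, obtaining $\varepsilon_t$. Constant vectors of $L$ are parallel. So $\varepsilon_t$ has annihilator $L$, and $\bar\varepsilon_t\gamma_{(5)}\varepsilon_t$ is independent of $t$.

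Let $\sigma_0=\pm|\Omega\wedge\bar\Omega|^{1/2}$, with the sign of $\sigma_1$, and let $\sigma_t=(1-t)\sigma_0+t\sigma_1$. This defines a path $x_t$ of sections of pure points. They need not be critical points of $S$.

**Proposition 7.** *There is a pointwise isomorphism $\mathrm{Red}(x_1)\cong\mathrm{Red}(x_0)$.*

*Proof.* In the original coordinates at $x_t$, the velocity $\dot x_t$ has only $h_{-1}$ and $\tau$ components. By (6), $\dot x_t=q\eta_t$ for a smooth family $\eta_t$ in the $\psi$ and $\rho$ directions.

Let $\ell_t$ be the linear Hamiltonian for translation by $\eta_t$ in these coordinates. The Hamiltonian vector field of $\{S_0,\ell_t\}$ is pointwise, has weight zero, and preserves $S_0$. After a choice of sign, its value at $x_t$ is $\dot x_t$.

Its flow gives pointwise symplectic isomorphisms $\Theta_t$ from the formal neighbourhood of $x_1$ to that of $x_t$. The flow exists for all $t\in[0,1]$: in coordinates centred at $x_t$, its Taylor coefficients solve a triangular system of linear ordinary differential equations.

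Using $\{S_0,S_1\}=0$, we find
$$
\frac d{dt}\Theta_t^*S_1=\Theta_t^*\{\{S_0,\ell_t\},S_1\}
=\pm\big\{S_0,\Theta_t^*\{\ell_t,S_1\}\big\}.
$$
The right side vanishes on $\mathcal Z$. So $\Theta_0$ maps $\mathcal Z_{x_1}$ to $\mathcal Z_{x_0}$ and preserves the restriction of $S_1$.

By (12), the map $\pi\circ\Theta_0:\mathcal A_{x_1}\to\mathcal A_{x_0}$ preserves the symplectic form and the action. A symplectic map between formal spaces of equal dimension is invertible. ∎

In particular, the action of $\mathrm{Red}(x_0)$ has no linear term and solves the master equation. Let $Q$ be its Hamiltonian vector field.

## 6. Identification with the Courant contact model

**Proposition 8.** *There is a pointwise isomorphism $\mathrm{Red}(x_0)\cong\mathrm{CCM}(F,c\Omega)$ for a numerical constant $c\ne0$.*

The proof occupies this section.

### 6.1 A holomorphic frame

Choose local holomorphic coordinates with $\Omega=d^5z$. Let $l_i\in\Gamma(L)$ lift $\partial_{\bar z^i}$, and put $l'^i=\mathcal D\bar z^i$. Let $w_\alpha\in\Gamma(C_-^0)$ lift a holomorphic orthonormal frame of $F$. By the choice of $\sigma_0$, this is an adapted frame at $x_0$.

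We have $[l_i,l_j]=0$ and $[l'^i,\cdot]=0$. The bracket $[l_i,w_\alpha]$ lies in $L$ and has anchor of type $(1,0)$, so it vanishes too.

The structure functions $c_{ABC}=\langle[E_A,E_B],E_C\rangle$ of a frame $E_A$ with constant Gram matrix are totally antisymmetric. In our frame, the only nonzero structure functions and anchors are therefore
$$
\mathsf a(l_i)=\partial_{\bar z^i},\qquad \mathsf a(w_\alpha),\qquad c_{\alpha\beta\gamma}.\tag{13}
$$
The last two are the holomorphic anchor and structure functions of $F$.

In any frame with constant Gram matrix, and with $H$ trivialized, the density of $S_1$ has the form
$$
\theta^A_I(\phi)\,\mathsf a(E_A)\phi^I+b^A(\phi)\operatorname{div}\mathsf a(E_A)+b^{ABC}(\phi)\,c_{ABC}.\tag{14}
$$
The coefficients are universal and transform as their indices indicate under constant frame rotations. To see this, note that the connection enters $S_1$ only through its mixed components, its totally antisymmetric part and its traces. These are given by structure functions and $\sigma^2$-divergences of the frame $\exp(h)E_A$. Expanding them by the Leibniz rule gives (14).

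Insert (13) and write $S_1=S_-+S_F$, where $S_-$ collects the terms coming from $\mathsf a(l_i)$. Its coefficients have $J=-1$, while those of $S_F$ have $J=0$. By (5), $S_-$ has $p=4$ and $S_F$ has $p=5$.

Accordingly $Q=Q_-+Q_F$ on $\mathcal A$, with these properties.

- $Q_-$ lowers $p$ by one. It has the universal, $G$-equivariant form $Q_-\phi^I=M^{Ii}_J(\phi)\,\partial_{\bar z^i}\phi^J$.
- $Q_F$ preserves $p$ and involves no antiholomorphic derivatives.
- $Q_-^2=0$ and $[Q_-,Q_F]=0$, as follows by separating $p$-degrees in $Q^2=0$.

### 6.2 The linear part of $Q_-$

Identify $l'^i$ with $d\bar z^i$, and use $\Lambda^5L'\cong\mathbb C$. Column $k$ of (7) then consists of $(0,k)$-forms, valued in $\mathbb C$, $F$ and $\mathbb C$.

**Lemma 9.** *The linear part of $Q_-$ acts along the rows of (7). Each arrow is a nonzero constant multiple of $\bar\partial$.*

*Proof.* The linear part of $S_-$ is a total derivative. So its quadratic part can be computed in the original coordinates. On $\mathcal A$, the conditions $\mathrm{wt}=-2$ and $p=4$ allow eight pairs of fields. Up to nonzero constants, the corresponding terms are:

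| term of $S_1$ | contribution |
|---|---|
| $\langle\xi^*,\mathcal Df\rangle$ | $\xi_1^*\,\bar\partial f$ |
| $\bar e^*\mathcal L_\xi e$ | $e_2^*\,\bar\partial\xi_1$ |
| $\bar\rho^*\gamma^aD_ae$ | $\rho_1^*\,\bar\partial e_0$ and $\rho_3^*\,\bar\partial e_2$ |
| $\bar\rho\gamma^aD_a\rho$ | $\rho_3\,\bar\partial\rho_1$ |
| $\mathcal G^*\mathcal L_\xi\mathcal G$ | $h_1^*\,\bar\partial\xi_0$ |
| $\bar\psi^*_\beta D^\beta e$ | $\psi_2^*\,\bar\partial h_1$ |
| $\bar\psi_\alpha\gamma^aD_a\psi^\alpha$ | $\langle\psi_2,\bar\partial\psi_2\rangle$ |

The first line holds because the $L'$-component of $\mathcal Df$ is $\bar\partial f$. The second comes from the term $\frac12(D_a\xi_b)\gamma^{ab}e$ in (1).

The part of $\gamma^aD_a$ coming from $\mathsf a(l_i)$ is $\gamma(l'^i)\partial_{\bar z^i}=\bar\partial$. This gives the three lines with a Dirac operator. In the fermion kinetic terms the two orderings add after integration by parts, since the $\gamma^a$-pairing is symmetric and the fields are odd.

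The fifth line follows from $\langle[l_i,\xi_0],w_\beta\rangle=\partial_{\bar z^i}\xi_{0\beta}$.

For the sixth, put $\tilde l_i=\exp(h_1)l_i$ and $\tilde w_\beta=\exp(h_1)w_\beta$. By (1), the relevant connection coefficient is, to first order,
$$
\langle[\tilde l_i,\tilde l_j],\tilde w_\beta\rangle=\pm(\partial_{\bar z^i}h_{j\beta}-\partial_{\bar z^j}h_{i\beta}).
$$

Varying these eight terms gives all fifteen arrows of (7). ∎

### 6.3 The action of $Q$ in degree $p=0$

Let $\mathcal W$ be the locus where all original coordinates except $f,\xi_0,e_0$ vanish. The formula for $S_0$ shows that it vanishes to second order along $\mathcal W$, so $\mathcal W\subset\mathcal Z$. Its part quadratic in the normal coordinates is (6), with each $c_i$ multiplied by a power of $1+e_0$.

The map $\pi$ preserves $p$, and the split coordinates agree with the original ones to first order. So $\pi$ identifies $\mathcal W$ with the $p=0$ subspace of $\mathcal A$. All coordinates on $\mathcal A$ have $p\ge0$. Hence there are unique functions $\Phi_0$ of degree $p=0$ on $\mathcal A$ such that
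$$
\pi^*\Phi_0|_{\mathcal W}=(f,\xi_0,u),\qquad u=(1+e_0)^2 .
$$

**Lemma 10.** *$Q\Phi_0$ is given by (4), with $\xi=\xi_0$ and $\lambda=u\Omega$.*

*Proof.* We have $Q_-\Phi_0=0$, since it has $p=-1$. So $Q\Phi_0$ has $p=0$ and depends only on the jets of $\Phi_0$. By (12), it suffices to evaluate $\{S_1,\pi^*\Phi_0\}$ on sections of $\mathcal W$.

Every term of $S_1$ is linear in antifields or quadratic in $\rho,\psi$. So on $\mathcal W$ its Hamiltonian vector field has no antifield components. The derivative of $\pi^*\Phi_0$ in any direction with $p\ne0$ also vanishes on $\mathcal W$. This leaves the directions $f,\xi_0,e_0,\tau,\psi_0$.

Now $\{S_0,\pi^*\Phi_0\}=0$. Differentiate this identity with respect to $\rho_5$ and $\psi_0^*$, and restrict to $\mathcal W$. The quadratic part of $S_0$ described above gives
$$
\partial_\tau\pi^*\Phi_0=\partial_{\psi_0}\pi^*\Phi_0=0\quad\text{on }\mathcal W.
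$$

So we need only the coefficients of $f^*,\xi_0^*,e_0^*$ in $S_1$. By (13), the first two are the first two expressions in (4).

For the third, use (1) with $\xi_0\in\Gamma(C_-^0)$ and $c_{\alpha bc}=0$. It gives
$$
Q(1+e_0)=\mathsf a(\xi_0)e_0+\tfrac12(1+e_0)\operatorname{div}\xi_0,
$$
where $\operatorname{div}\xi_0=\partial_{z^i}(\mathsf a(\xi_0)^i)$. Thus $Qu=\mathsf a(\xi_0)u+u\operatorname{div}\xi_0$. This is the third expression in (4). ∎

### 6.4 Descent

Consider the algebra of formal series in the coordinates of $\mathcal A$ and their antiholomorphic derivatives, with constant coefficients. Grade it by the total number of derivatives. The operator $Q_-$ raises this number by one.

By Lemma 9 and the polynomial Poincaré lemma, the cohomology of the linear part of $Q_-$ on linear functions is spanned by the undifferentiated $p=0$ coordinates. By the Künneth formula, its cohomology on the whole algebra consists of the functions of those coordinates. Induction on polynomial degree gives two facts about $Q_-$ itself:

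- a closed element with a positive number of derivatives is exact;
- a closed element with no derivatives and $p>0$ is zero.

Consequently there are unique pointwise functions $\Phi_k$, $1\le k\le5$, valued in $(0,k)$-forms and of degree $p=k$, such that
$$
Q_-\Phi_k=\bar\partial\Phi_{k-1}.\tag{15}
$$
Indeed, at each step the right side has one derivative, and it is closed because $\bar\partial^2=0$.

By Lemma 9, the linear part of $\Phi_k$ is column $k$ of (7), up to nonzero constants. So $\Phi=\sum_k\Phi_k$ is a formal coordinate system on $\mathcal A$. Write its three form-valued components as $(f,\xi,u)$.

By uniqueness, $\Phi$ is $G$-equivariant. The frames of §6.1 differ by $G$-valued functions, and $d\bar z^i$ transforms like $l'^i$. Hence $(f,\xi,u\Omega)$ is a *global* pointwise identification with the fields of the Courant contact model. The remaining checks are local.

**Lemma 11.** *In these coordinates $Q=\bar\partial+X$.*

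*Proof.* Equation (15) says that $Q_-=\bar\partial$. Put $\Delta=Q_F-X$. It preserves $p$, involves no antiholomorphic derivatives, and anticommutes with $Q_-$. By Lemma 10, $\Delta\Phi_0=0$.

Suppose $\Delta\Phi_{k-1}=0$. Then (15) gives $Q_-(\Delta\Phi_k)=0$.

The function $\Delta\Phi_k$ depends on the fields only through the holomorphic jets $\partial_z^I\Phi_j$. For $j>0$, the operator $Q_-$ sends their components to the components of $\partial_z^I\bar\partial\Phi_{j-1}$. These are linearly independent combinations of variables that do not occur in $\Delta\Phi_k$.

So $\Delta\Phi_k$ is independent of all $\partial_z^I\Phi_j$ with $j>0$. Since it has $p=k>0$, it vanishes. ∎

### 6.5 The symplectic form

Put $\nu=u-1$. Let $W=\mathbb C[2]\oplus\mathbb C^r[1]\oplus\mathbb C$ have coordinates $(f,\xi,\nu)$, and let $\Lambda$ be the exterior algebra on the $d\bar z^i$.

In the coordinates $\Phi$, the form $\omega|_{\mathcal A}$ is the integral of a universal formal two-form on $\Lambda\otimes W$. It is invariant under $Q_-=\bar\partial$ and under $Q_F=X$.

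**It is a transgression.** A Taylor coefficient of this two-form is a multilinear form $T(\phi_1,\dots,\phi_n)$ on $\Lambda\otimes W$, with $n\ge2$. Invariance under $\bar\partial$ says that, for compactly supported arguments,
$$
\sum_j\pm\int T(\phi_1,\dots,\bar\partial\phi_j,\dots,\phi_n)=0 .
$$
Integrate by parts to remove the derivative from $\phi_1$, and take the coefficient of $\partial_{\bar z^i}\phi_j$. This shows that $d\bar z^i$ can be moved from the first argument to the $j$-th, with the Koszul sign.

So $T$ factors through $(\Lambda\otimes W)^{\otimes_\Lambda n}=\Lambda\otimes W^{\otimes n}$. Since it has $p=5$, it is supported on $\Lambda^5$. Therefore
$$
\omega|_{\mathcal A}=\int\Omega\wedge\varpi(\Phi)
$$
for a unique formal two-form $\varpi$ on $W$. By uniqueness, $\varpi$ is closed, $O_r$-invariant and of degree $\mathrm{wt}+p=2$.

**Its possible form.** Contraction with the Euler field gives an invariant primitive of $\varpi$ of degree two. The invariant one-forms of degree two are generated, over functions of $\nu$, by $\delta f$, $f\,\delta\nu$ and $\langle\xi,\delta\xi\rangle$. Modulo exact forms we may drop the second. Hence
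$$
\varpi=\delta\big(\alpha(\nu)\,\delta f+\tfrac12\beta(\nu)\langle\xi,\delta\xi\rangle\big),\qquad\alpha(0)=0 .
$$
Up to an overall Koszul sign, $\omega_{\rm ccm}$ with $\lambda=u\Omega$ corresponds to $\alpha=\nu$ and $\beta=1+\nu$. Call this two-form $\varpi_{\rm ccm}$.

**Uniqueness.** We claim that $\varpi=\beta(0)\varpi_{\rm ccm}$. Otherwise the difference has a nonzero part of lowest polynomial degree, of the form
$$
\delta\big(\alpha_m\nu^{m+1}\delta f+\tfrac12\beta_m\nu^m\langle\xi,\delta\xi\rangle\big),
$$
where $\beta_m=0$ if $m=0$. Its transgression is invariant under the linear part of $X$, which is
$$
f\mapsto0,\qquad\xi\mapsto\mathcal Df,\qquad\nu\mapsto\operatorname{div}\xi .
$$

Since $F$ is transitive, we may assume locally that $\mathsf a(w_1)\ne0$. Evaluate the Lie derivative at $f=0$, with $\xi$ along $w_1$, on two variations of $\xi$ along $w_2$. Only the term
$$
\tfrac m2\beta_m\int\Omega\,\nu^{m-1}(\operatorname{div}\xi)\langle\delta\xi,\delta\xi\rangle
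$$
survives, up to sign. So $m\beta_m=0$, and hence $\beta_m=0$ in every case.

Next evaluate on one variation of $\xi$ and one of $f$. Up to sign, this gives
$$
(m+1)\alpha_m\int\Omega\,\nu^m(\operatorname{div}\delta\xi)\,\delta f .
$$
So $\alpha_m=0$, a contradiction. This proves the claim.

Thus $\omega|_{\mathcal A}$ is $c$ times the form $\omega_{\rm ccm}$ for $\lambda=u\Omega$, where $c=\pm\beta(0)$. This constant is determined by the fixed model, and it is nonzero because $\omega|_{\mathcal A}$ is nondegenerate.

Now set $\lambda=c\,u\,\Omega$. The symplectic forms then agree. By Lemma 11 the homological vector fields agree too, since (4) is linear in $\lambda$. A local functional is determined by its Hamiltonian vector field, so the actions agree. This proves Proposition 8. ∎

## 7. Proof of the main results

Propositions 6, 7 and 8 give
$$
\begin{aligned}
\mathrm{Tw}(x_1)&\cong\mathrm{Red}(x_1)\times(\Gamma(\mathcal K),\omega_{\mathcal K},s)\\
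&\cong\mathrm{Red}(x_0)\times(\Gamma(\mathcal K),\omega_{\mathcal K},s)\\
&\cong\mathrm{CCM}(F,c\Omega)\times(\Gamma(\mathcal K),\omega_{\mathcal K},s),
\end{aligned}
$$
with $\mathcal K=\mathcal K_{x_1}$.

The last factor has a pointwise contracting homotopy, so its sections are acyclic over every open set. The inclusion of the first factor is local and intertwines the homological vector fields. It is therefore a quasi-isomorphism of local $L_\infty$ algebras. It pulls back the symplectic form and action to $\omega_{\rm ccm}$ and $S_{\rm ccm}$. This proves Theorem 1.

Part 2 of Corollary 2 is immediate. In part 1, $F$ is the standard holomorphic Courant algebroid by [1, §6.3]. Its Courant contact model is equivalent to minimal type I BCOV theory by the theorem of [1, §7.3]. ∎
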